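# Exact distance graphs of minor-free graphs have almost linear chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact distance-$p$ graph $G^{[\natural p]}$ joins two vertices when their distance in $G$ is exactly $p$. For odd $p$, its chromatic number was known to be $O(p^3)$ for planar graphs and $O(p^{t-1})$ for $K_t$-minor-free graphs, with a lower bound of $\Omega(p/\log p)$. We prove the upper bounds $O(p\log^4p)$ and $O(p\log^tp)$, which determine the exponent of $p$. We also raise the lower bounds to $\Omega(p)$ and $\Omega(p\log^{t-5}p)$, so a power of the logarithm growing with $t$ is necessary. For arbitrary graphs we prove $\chi(G^{[\natural p]})\le p\cdot \mathrm{col}_{2p-1}(G)^{2+\log_2p}$, where $\mathrm{col}_k$ is the strong colouring number.

## 1. Introduction

Graphs are finite and simple, and logarithms are to base 2. Write $\chi_p(G)=\chi(G^{[\natural p]})$.

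Given a linear order of $V(G)$, a vertex $y\le v$ is *weakly $k$-reachable* from $v$ if some $v$–$y$ path of length at most $k$ has $y$ as its least vertex. It is *strongly $k$-reachable* if the path can be chosen with all internal vertices greater than $v$. The number $\mathrm{wcol}_k(G)$, respectively $\mathrm{col}_k(G)$, is the minimum over all orders of the largest number of vertices weakly, respectively strongly, $k$-reachable from one vertex.

### Previous results

Nešetřil and Ossona de Mendez [18] proved that $\chi_p$ is bounded on every class of bounded expansion when $p$ is odd. Van den Heuvel, Kierstead and Quiroz [11] proved
$$\chi_p(G)\le \mathrm{wcol}_{2p-1}(G)\quad(p\text{ odd}),\qquad \chi_p(G)\le \Delta(G)\,\mathrm{wcol}_{2p}(G)\quad(p\text{ even}).$$
To my knowledge, the best previous upper bounds for the classes in the table below combine this theorem, or a refinement of it, with estimates for weak colouring numbers [10, 12, 13].

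The same method bounds the subchromatic number $\chi_{\rm sub}(G^p)$; see Cortés, Kumar, Moore, Ossona de Mendez and Quiroz [6]. This is the least number of colours such that each colour class induces a disjoint union of cliques in the power $G^p$.

That method cannot give almost linear bounds. The number $\mathrm{wcol}_p$ can be $\Omega(p^2\log p)$ for planar graphs [14] and $\binom{p+t}{t}$ for graphs of treewidth $t$ [10]. The refined parameter $\mathrm{dcol}_{2p-1}$ of [11] is at least $\mathrm{wcol}_p$. Almost linear bounds were known for special classes, such as chordal graphs of bounded clique number [19] and $K_{2,t}$-minor-free graphs [11, 13].

The best previous lower bound is $\Omega(p/\log p)$. It is due to Bousquet, Esperet, Harutyunyan and de Joannis de Verclos [2], and holds for outerplanar graphs.

### New results

**Theorem 1.** Fix $2\le s\le t$. For every $K_{s,t}$-minor-free graph $G$ with at least one edge and every $p\ge2$:

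1. $\chi_p(G)=O(p\log^{s+1}p)$ if $p$ is odd;
2. $\chi_p(G)=O(\Delta(G)\,p\log^{s+1}p)$ if $p$ is even;
3. $\chi_{\rm sub}(G^p)=O(p\log^{s+1}p)$.

The implied constants depend only on $s$ and $t$.

Graphs of bounded genus exclude some $K_{3,t}$ as a minor, and $K_t$-minor-free graphs exclude $K_{t-1,t-1}$. Thus Theorem 1 covers every proper minor-closed class.

**Theorem 2.** Let $G$ be any graph, let $p\ge3$ be odd, and put $c=\mathrm{col}_{2p-1}(G)$. Then
$$\chi_p(G)\le p\,c^2\binom{c-1+\lfloor\log p\rfloor}{c-1}\le p\,c^{2+\log p}.$$
In particular, $\chi_p(G)=O_t(p\log^tp)$ if $G$ has treewidth at most $t$, since then $c\le t+1$.

Expressed in terms of $c$, the bounds of [11] have an exponent linear in $p$. Theorem 2 gives a quasi-polynomial bound for every class with polynomial strong colouring numbers, although such a class can have exponential weak colouring numbers [9].

**Theorem 3.** Fix $t\ge3$. For every sufficiently large odd $p$ there is a graph $G$ with treewidth at most $t$ and no $K_{t,t}$ minor such that $\chi_p(G)=\Omega_t(p\log^{t-3}p)$. For $t=3$ the graph is planar.

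For odd $p$, the maximum of $\chi_p$ over each class is therefore bounded as follows. The previous lower bound was $\Omega(p/\log p)$ in every row.

| Class | Previous upper bound | New upper bound | New lower bound |
|---|---|---|---|
| planar, or bounded genus | $O(p^3)$ [11] | $O(p\log^4p)$ | $\Omega(p)$ |
| treewidth at most $t$, $t\ge3$ | $\binom{p+t}{t}$ [11] | $O(p\log^tp)$ | $\Omega(p\log^{t-3}p)$ |
| $K_t$-minor-free, $t\ge5$ | $O(p^{t-1})$ [11] | $O(p\log^tp)$ | $\Omega(p\log^{t-5}p)$ |
| $K_{s,t}$-minor-free, $3\le s\le t$ | $O(p^s\log p)$ [11, 13] | $O(p\log^{s+1}p)$ | $\Omega(p\log^{s-3}p)$ |

These results are asymptotic in $p$. We do not improve the known constants for small distances such as $p=3$.

**Outline.** We choose a *hub* in each ball of radius $\lfloor p/2\rfloor$ so that the balls through any one vertex use few hubs. Section 3 proves the central counting lemma and Theorem 2. Section 4 turns a good choice of hubs into a colouring. Section 5 chooses hubs for a family of balls that has a small hitting set. Section 6 splits all balls into such families and proves Theorem 1. Section 7 proves Theorem 3.

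## 2. Hub maps

For the upper bounds we may assume that $G=(V,E)$ is connected. Fix an integer $r\ge1$. Let $B(u,k)$ be the set of vertices at distance at most $k$ from $u$, and put $B(u)=B(u,r)$. A *geodesic* is a shortest path.

A *hub map* on $U\subseteq V$ is a map $h:U\to V$ with $h(u)\in B(u)$ for all $u\in U$. Its *load at* $x\in V$ is $|h(U\cap B(x))|$. Its *load* is the maximum of this number over all $x\in V$.

When $U=V$, the *conflict graph* $\Gamma_h$ has vertex set $h(V)$. Distinct hubs $a,b$ are adjacent if there are $u,v$ with $h(u)=a$, $h(v)=b$ and $\operatorname{dist}(u,v)\le2r+1$. The following observation is implicit in [6, 11].

**Lemma 4.** If $\Gamma_h$ is $k$-colourable, then $\chi_{2r+1}(G)\le k$ and $\chi_{\rm sub}(G^p)\le k$ for $p\in\{2r,2r+1\}$. If $G$ has an edge, then also $\chi_{2r}(G)\le k\Delta(G)$.

*Proof.* Give $u$ the colour of $h(u)$. Two vertices with the same colour and at distance at most $2r+1$ have the same hub. Two vertices with the same hub are at distance at most $2r$. This proves the first two assertions.

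For the third, number the edges at each hub injectively with numbers from $\{1,\dots,\Delta(G)\}$. Give $u$ a second colour: the number of the first edge of a geodesic from $h(u)$ to $u$, or 1 if $u=h(u)$. Two vertices with the same hub and the same second colour are at distance at most $\max(2r-2,r)<2r$. ∎

## 3. Counting the levels of the balls through a vertex

Let $\lambda:V\to\mathbb Z$ be any function, and call $\lambda(v)$ the *level* of $v$. Put
$$\beta(u)=\max_{v\in B(u)}\lambda(v),\qquad m=\lfloor\log(r+1)\rfloor .$$
Fix a vertex $x$ and a breadth-first search tree rooted at $x$. For $u\in B(x)$, define:

- $P_u$, the tree path from $x$ to $u$;
- $\alpha(u)$, the largest level on $P_u$;
- $e_w(u)$, for $w<\alpha(u)$, the first vertex of $P_u$ with level greater than $w$.

Note that $\lambda(x)\le\alpha(u)\le\beta(u)$. For fixed $w$, distinct vertices of the form $e_w(u)$ are incomparable in the tree.

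**Lemma 5.** Let $q,A,L\ge0$ be integers. Suppose that for every integer $w\ge\lambda(x)$:

(a) $|\{e_w(u):u\in B(x),\ \alpha(u)>w+L\}|\le q$;

(b) $|\{\beta(u):u\in B(x),\ \alpha(u)\le w,\ \beta(u)>w+L\}|\le A$.

Then $|\beta(B(x))|\le(A+2L+1)\binom{q+m}{m}$.

*Proof.* Choose $u_1\in B(x)$ minimising $\beta$. Having chosen $u_j$, put $w_j=\beta(u_j)$, and choose $u_{j+1}$ minimising $\beta$ among the $u\in B(x)$ with $\alpha(u)>w_j+L$. Stop when there is no such vertex. This gives $u_1,\dots,u_N$ with $w_1<\dots<w_N$.

For $u\in B(x)$, let $j$ be least such that $\alpha(u)\le w_j+L$. Then $u$ was a candidate for $u_j$, so $\beta(u)\ge w_j$. Either $\beta(u)\in[w_j,w_j+2L]$, or $\beta(u)$ is counted by (b) with $w=w_j+L$. Hence $|\beta(B(x))|\le(A+2L+1)N$. It remains to show that $N\le\binom{q+m}{m}$.

Write $P_j=P_{u_j}$ and $|v|=\operatorname{dist}(x,v)$. For $i<j$, put $y_{ij}=e_{w_i}(u_j)$. We have the following doubling property:
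$$i<j\ \text{ and }\ z\in P_i\cap P_j\quad\Longrightarrow\quad |y_{ij}|+1\ge2(|z|+1).\tag{1}$$
Indeed, each $v\in P_j$ with $|v|\le2|z|$ is within distance $|z|$ of $z$. Therefore
$$\operatorname{dist}(u_i,v)\le\operatorname{dist}(u_i,z)+|z|=|u_i|\le r,$$
and so $\lambda(v)\le w_i$.

Say that $J\subseteq\{1,\dots,N\}$ has *width at most $q'$* if $|\{y_{ij}:j\in J,\ j>i\}|\le q'$ for every $i\in J$.

**Claim.** Let $0\le k\le m$. Suppose that $J$ has width at most $q'$, and that the paths $P_j$, $j\in J$, share a vertex $z$ with $|z|+1\ge2^{m-k}$. Then $|J|\le\binom{q'+k}{k}$.

We use induction on $k$. If $k=0$ and $J$ contains indices $i<j$, then (1) gives $|y_{ij}|+1\ge2^{m+1}>r+1$. This is impossible, so $|J|\le1$.

Now let $k\ge1$ and $J\ne\emptyset$, and put $i=\min J$. Partition $J\setminus\{i\}$ according to the value of $y_{ij}$. This gives classes $J_1,\dots,J_g$, with $g\le q'$, and corresponding values $z_1,\dots,z_g$. Number them so that $\max J_1>\dots>\max J_g$. The vertices $z_a$ are pairwise incomparable. The paths indexed by $J_a$ all contain $z_a$, and $|z_a|+1\ge2^{m-k+1}$ by (1).

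Let $i'\in J_a$. If $j\in J_b$ and $j>i'$, then $y_{i'j}$ lies in the subtree rooted at $z_b$, because $w_{i'}>w_i$. Taking $j=\max J_b$ for each $b<a$ therefore gives $a-1$ distinct vertices $y_{i'j}$, none of which arises from an index $j\in J_a$. So $J_a$ has width at most $q'-a+1$. By induction,
$$|J|\le1+\sum_{f=1}^{q'}\binom{f+k-1}{k-1}=\binom{q'+k}{k}.$$
This proves the claim.

By (a), the set $\{1,\dots,N\}$ has width at most $q$. Apply the claim with $z=x$ and $k=m$. ∎

### Proof of Theorem 2

Let $p=2r+1$ and $q=c-1$. Take an order witnessing $\mathrm{col}_{4r+1}(G)=c$, and let $\lambda(v)$ be minus the position of $v$. As in [11], let $h(u)$ be the least vertex of $B(u)$. Then $\beta(u)=\lambda(h(u))$, so the load at $x$ is $|\beta(B(x))|$.

Fix $x$ and $w\ge\lambda(x)$. Let $Y$ be the set of vertices of level greater than $w$ that end a walk from $x$ of length at most $2r$ whose other vertices have level at most $w$. Let $z$ be the least vertex in the ball of radius $2r-1$ about $x$ in $G[\{v:\lambda(v)\le w\}]$. Going from $z$ through $x$ shows that every vertex of $Y$ is strongly $(4r-1)$-reachable from $z$. Since $z\notin Y$, we get $|Y|\le q$. This gives (a) with $L=0$.

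Suppose that $\alpha(u)\le w<\beta(u)$. Let $y$ be the first vertex of level greater than $w$ on a geodesic from $u$ to $h(u)$. Then $y\in Y$. With $k=\operatorname{dist}(y,h(u))\le r-1$, we have $h(u)\in B(y,k)\subseteq B(u)$. Thus the pair $(y,k)$ determines $\beta(u)$, and (b) holds with $A=qr$. By Lemma 5, the load of $h$ is at most
$$M=(qr+1)\binom{q+m}{m}.$$

Now let $a=h(u)$ and $b=h(v)$, where $b<a$ and $\operatorname{dist}(u,v)\le2r+1$. Concatenate geodesics from $a$ to $u$, from $u$ to $v$, and from $v$ to $b$. This walk has length at most $4r+1$ and lies in $B(u)\cup B(v)$.

The first vertex $y<a$ on this walk is strongly $(4r+1)$-reachable from $a$. It is not in $B(u)$, so it is in $B(v)$, and hence $b\in h(B(y))$. Thus $a$ has at most $qM$ smaller neighbours in $\Gamma_h$, and
$$\chi(\Gamma_h)\le qM+1\le rc^2\binom{q+m}{m}.$$
The theorem follows from Lemma 4, since $m\le\lfloor\log p\rfloor$ and $\binom{q+k}{k}\le(q+1)^k$ for all $k\ge0$. ∎

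## 4. From load to colouring in minor-free graphs

In Sections 4–6, $G$ is $K_{s,t}$-minor-free, where $2\le s\le t$. Hence $G$ is $K_\tau$-minor-free for $\tau=s+t$. All implied constants depend only on $s$ and $t$. We use four known results.

**(F1)** (Mader [17].) For every graph $H$, the graphs containing no subdivision of $H$ have bounded average degree. In particular, there is an integer $d=d(\tau)\ge1$ such that every minor $F$ of $G$ has at most $d|V(F)|$ edges.

**(F2)** (Van den Heuvel et al. [12].) $\mathrm{wcol}_R(G)=O(R^{\tau-1})$.

**(F3)** (Chepoi, Estellon and Vaxès [4]; Bousquet and Thomassé [3].) The balls of a $K_\tau$-minor-free graph have VC-dimension at most $\tau-1$. By the Sauer–Shelah lemma, they have at most $(n+1)^{\tau-1}$ distinct intersections with any set of $n$ vertices.

**(F4)** (Distel; Liu [7].) Proper minor-closed classes have Assouad–Nagata dimension at most 2. Explicitly, there is an integer $\kappa=\kappa(\tau)$ with the following property. For every $K_\tau$-minor-free graph $H$ and every $\rho\ge1$, there is a partition of $V(H)$, with the parts coloured in three colours, such that:

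- vertices in the same part are at distance at most $\kappa\rho$ in $H$;
- distinct parts of the same colour are at distance greater than $\rho$ in $H$.

The next proof uses Clarkson–Shor sampling [5]. Sampling and crossing geodesics are also used to study balls in minor-free graphs in [1].

**Lemma 6.** If a hub map $h$ on $V$ has load $M$, then $\chi(\Gamma_h)=O(M)$.

*Proof.* For each edge $e=ab$ of $\Gamma_h$, choose $u,v$ with $h(u)=a$, $h(v)=b$ and $\operatorname{dist}(u,v)\le2r+1$. Choose $x\in B(u)$ and $y\in B(v)$ that are equal or adjacent. Fix geodesics from $u$ to $a$ and to $x$, and from $v$ to $b$ and to $y$.

Let $W_e$ be the union of the vertex sets of these four geodesics. It is connected and contains $a$ and $b$. Put
$$F_e=h(B(a))\cup h(B(x))\cup h(B(y))\cup h(B(b)).$$
Then $a,b\in F_e$ and $|F_e|\le4M$.

Let $\Gamma'$ be any subgraph of $\Gamma_h$. Form $S$ by taking each vertex of $\Gamma'$ independently with probability $\pi=1/(4M)$. Let $\Gamma''$ be the graph on $S$ whose edges are the edges $e=ab$ of $\Gamma'$ with $F_e\cap S=\{a,b\}$. Each edge of $\Gamma'$ survives with probability at least $\pi^2(1-\pi)^{4M-2}\ge\pi^2/3$.

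We claim that vertex-disjoint edges $e,f$ of $\Gamma''$ satisfy $W_e\cap W_f=\emptyset$. Otherwise a geodesic chosen for $e$, say from $u$ to $z$, meets a geodesic chosen for $f$, say from $u'$ to $z'$. Then
$$\operatorname{dist}(u,z')+\operatorname{dist}(u',z)\le2r.$$
By symmetry assume $\operatorname{dist}(u,z')\le r$. Then $h(u)$, which is an end of $e$, lies in $F_f\cap S$. So it is also an end of $f$, a contradiction.

Suppose that $\Gamma''$ contains a subdivision of $K_\tau$ in which every edge is subdivided at least twice. For each branch vertex $i$, let $A_i$ be the union of the sets $W_e$ over the edges of the subdivision at $i$. Let $C_{ij}$ be the union of the sets $W_e$ over the edges of the $i$–$j$ path other than its first and last.

All these sets are connected. By the claim, the $A_i$ are pairwise disjoint, and so are the $C_{ij}$. Moreover, $C_{ij}$ meets $A_i$ and $A_j$ but no other $A_k$. This gives a $K_\tau$ minor in $G$, a contradiction.

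By (F1), $|E(\Gamma'')|=O(|S|)$. Taking expectations gives $|E(\Gamma')|=O(M|V(\Gamma')|)$. Thus $\Gamma_h$ is $O(M)$-degenerate. ∎

## 5. Balls with a small hitting set

This section proves the following statement, in which the size of $U$ is unrestricted.

**Proposition 7.** Let $U\subseteq V$, and suppose that some set of $n\ge1$ vertices meets every ball $B(u)$ with $u\in U$. Then $U$ has a hub map of load $O(\log^2(2nr))$.

We use Voronoi cells. For a nonempty set $X\subseteq V$, let $\sigma(v)$ be the vertex of $X$ nearest to $v$, with ties broken by a fixed linear order. Every geodesic from $v$ to $\sigma(v)$ lies in the cell $\sigma^{-1}(\sigma(v))$. Contracting the cells therefore gives a minor $\mathrm{Del}(X)$ of $G$ with vertex set $X$. It has the following property:
$$\text{every nonempty set }B(u)\cap X\text{ induces a connected subgraph of }\mathrm{Del}(X).\tag{2}$$
To see this, let $v$ lie on a geodesic from $u$ to $x\in B(u)\cap X$. Since $\operatorname{dist}(v,\sigma(v))\le\operatorname{dist}(v,x)$, we have $\sigma(v)\in B(u)$. The cells along the geodesic thus give a walk from $\sigma(u)$ to $x$ inside $B(u)\cap X$.

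We first control the load on a prescribed set. The proof repeatedly removes independent sets, as in Kirkpatrick's point-location hierarchy [16], but adds a few vertices in each round.

**Lemma 8.** Suppose that $W\subseteq V$ is nonempty and meets every $B(u)$ with $u\in U$. Then $U$ has a hub map whose load at each vertex of $W$ is $O(\log^2(2|W|))$.

*Proof.* Put $\ell=\lfloor\log|W|\rfloor+1$ and $K=8d(2d+1)\ell$. Fix a nonempty set $X\subseteq W$. For $Z\subseteq W$ and $y\in W$, define
$$N_Z(y)=\{x\in X:\text{ some }u\in V\text{ has }y\in B(u),\ B(u)\cap X=\{x\},\ B(u)\cap Z=\emptyset\}.$$
Call $y$ *$Z$-bad* if $|N_Z(y)|>K$. No vertex of $X\cup Z$ is $Z$-bad, and enlarging $Z$ creates no bad vertices.

**Claim.** There is $Z\subseteq W$ with $|Z|\le|X|/(4d+2)$ such that no vertex of $W$ is $Z$-bad.

Put $k=\lfloor4d|X|/K\rfloor$. It suffices to show that, for any $Z$, adding at most $k$ vertices reduces the number of bad vertices by at least half. Indeed, $\ell$ such steps starting from $Z=\emptyset$ then prove the claim.

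Let $Y$ be the set of $Z$-bad vertices. If $|Y|\le k$, add all of $Y$. Otherwise, consider any $S\subseteq Y$ with $|S|=k+1$. If $y\in S$ and $x\in N_{Z\cup(S\setminus\{y\})}(y)$, then some ball meets $X\cup S$ in exactly $\{x,y\}$. By (2), $xy$ is an edge of $\mathrm{Del}(X\cup S)$. Since $S\cap X=\emptyset$,
$$\sum_{y\in S}|N_{Z\cup(S\setminus\{y\})}(y)|\le d(|X|+k+1)\le \tfrac12K(k+1).$$
So at most half of the vertices $y\in S$ are $(Z\cup(S\setminus\{y\}))$-bad.

Averaging over $S$ and $y$ gives a $k$-element set $Z'\subseteq Y$ such that at most half of $Y\setminus Z'$ is $(Z\cup Z')$-bad. This proves the claim.

Take $Z$ as in the claim. By (F1), $\mathrm{Del}(X)$ has an independent set $I$ with $|I|\ge|X|/(2d+1)$. Put $X'=(X\setminus I)\cup Z$. Then
$$|X'|\le\Bigl(1-\frac1{4d+2}\Bigr)|X|.$$
If $B(u)$ meets $X$ but not $X'$, then $B(u)\cap X\subseteq I$, so by (2) this intersection is a single vertex. If $u\in U$ has no hub yet, make that vertex its hub. These balls avoid $Z$, so the hubs assigned in this round contribute at most $K$ to the load at each $y\in W$.

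Start with $X=W$ and repeat with $X'$ in place of $X$. After $O(\ell)$ rounds $X$ is empty, so every $u\in U$ has a hub. The load at each vertex of $W$ is $O(K\ell)=O(\ell^2)$. ∎

The next lemma shows that it is enough to control the load on a set of polynomial size.

**Lemma 9.** Suppose that a set $X$ of $n\ge1$ vertices meets every $B(u)$ with $u\in U$. Then there is a set $W\supseteq X$ of size at most $(2nr)^{O(1)}$ with the following property. For each $y\in V$ there is $W_y\subseteq W$ such that
$$|W_y|\le s\qquad\text{and}\qquad U\cap B(y)\subseteq\bigcup_{w\in W_y}B(w).$$

*Proof.* Use the Voronoi cells of $X$. For $u\in U$, fix a geodesic $Q_u$ from $u$ to $\sigma(u)$. It has length at most $r$.

For an $s$-element set $T\subseteq X$, a *$T$-spider* is a union of $s$ paths of length at most $r$ with a common first vertex, ending in specified vertices $u_x\in U$ with $\sigma(u_x)=x$, one for each $x\in T$. The paths may overlap. The *tails* of the spider are the paths $Q_{u_x}$; they are not counted as part of the spider.

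Suppose that there are $t(2s(r+1)+1)$ pairwise disjoint $T$-spiders. The tails of each meet at most $s(r+1)$ of the others. A digraph of maximum outdegree $k$ has a $(2k+1)$-colourable underlying graph. So we can select $t$ of the spiders such that no tail of one meets another.

Each $x\in T$ lies on a tail of every selected spider. Since $t\ge2$, it lies in none of these spiders. For each selected spider, take the part of its tail to $x$ after the last vertex in that spider, and let $A_x$ be the union of these parts.

The set $A_x$ is connected and lies in the cell of $x$. It is disjoint from, and adjacent to, every selected spider. The sets $A_x$ and the selected spiders thus form a $K_{s,t}$ minor, a contradiction.

For each $T$, take a maximal family of disjoint $T$-spiders, and let $Z$ be the union of all their vertex sets over all $T$. Then $|Z|=O(n^sr^2)$, and $Z$ meets every spider.

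The *profile* of $y\in V$ is the vector $(\min\{\operatorname{dist}(y,z),r+1\})_{z\in Z}$. There are at most $(2nr)^{O(1)}$ profiles, by a standard argument (compare [15]). Attach a pendant path of length $r$ to each $z\in Z$. The resulting graph is $K_\tau$-minor-free. The profile of $y$ is determined by the intersection of its $r$-ball with the $(r+1)|Z|$ vertices of these paths, so (F3) applies.

Let $W$ consist of $X$ and one vertex of $V$ for each profile that occurs. Given $y\in V$, let $y'\in W$ have the same profile. For each $u\in U\cap B(y)$, fix a geodesic from $y$ to $u$.

If this geodesic meets $Z$, then $\operatorname{dist}(y',u)\le\operatorname{dist}(y,u)\le r$. The remaining vertices $u$ have at most $s-1$ distinct values of $\sigma(u)$, since otherwise their geodesics would contain a spider avoiding $Z$. Let $W_y$ consist of these values and $y'$. ∎

*Proof of Proposition 7.* Take $W$ from Lemma 9, and then $h$ from Lemma 8. The load at any $y\in V$ is at most the sum of the loads at the vertices of $W_y$. This is $O(\log^2(2nr))$. ∎

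## 6. Levels, and the proof of Theorem 1

We begin with a standard counting fact.

**Lemma 10.** There is a constant $b$ with the following property. If $X\subseteq V$ and $\mathcal C$ is a family of disjoint connected vertex sets, each with at least $s$ neighbours in $X$, then $|\mathcal C|\le b|X|$.

*Proof.* Discard the at most $|X|$ sets that meet $X$. Build a graph $F$ on $X$, initially edgeless, by processing the other sets in turn. If a set has two neighbours in $X$ that are not yet adjacent in $F$, join one such pair. Then $F$ is a minor of $G$, so at most $d|X|$ sets add an edge.

Every other set has an $s$-clique of $F$ in its neighbourhood. Since $F$ is $2d$-degenerate, it has at most $4^d|X|$ nonempty cliques. Each $s$-clique serves at most $t-1$ sets, as $G$ has no $K_{s,t}$ minor. So $b=1+d+(t-1)4^d$ works. ∎

The next lemma constructs the level function. Its second operation resembles the projection closure of Drange et al. [8], applied at all levels at once.

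**Lemma 11.** For every integer $R\ge2$ there is a function $\lambda:V\to\mathbb Z_{\ge0}$ such that the following hold for every $i\ge0$, where $G_i=G[\{v:\lambda(v)\le i\}]$.

**(L1)** Every ball of radius $R$ in $G_i$ contains at most $R^{O(1)}$ vertices of level $i$.

**(L2)** No connected set of at most $R$ vertices, all of level less than $i$, has $s$ distinct neighbours of level greater than $i$.

*Proof.* Fix an order witnessing $c=\mathrm{wcol}_R(G)$. Let $Q[u]$ be the set of vertices weakly $R$-reachable from $u$. Put $a=bR+1$ and $D=16ac$.

Start with $\lambda\equiv0$, and write $X_i=\{v:\lambda(v)\ge i\}$ for the current function $\lambda$. Apply the following operations for as long as possible, with any $i\ge1$.

1. If $\lambda(v)<i$ and $v\in Q[u]$ for at least $D$ vertices $u\in X_{i-1}$, raise the level of $v$ to $i$.
2. If a set $C$ violates (L2) for $i$, raise the level of every vertex of $C$ to $i$.

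The sets $X_i$ only grow. Consider any moment and any $i\ge1$. By double counting, operation 1 has raised at most $c|X_{i-1}|/D$ vertices to level $i$. The sets raised to level $i$ by operation 2 are pairwise disjoint, and each has $s$ neighbours in $X_{i+1}$. By Lemma 10, they contain at most $bR|X_{i+1}|$ vertices in total. Adding the vertices of level greater than $i$, we obtain
$$|X_i|\le\frac{|X_{i-1}|}{16a}+a|X_{i+1}|.$$

Thus the numbers $n_i=(4a)^i|X_i|$ satisfy $n_i\le(n_{i-1}+n_{i+1})/4$ for $i\ge1$. Only finitely many are nonzero, so their maximum is attained at $i=0$. Hence $|X_i|\le(4a)^{-i}|V|$ at all times. The levels are therefore bounded, and the process terminates.

At termination (L2) holds. For (L1), suppose that a vertex $u$ of level $i$ is joined to $x$ by a path of length at most $R$ in $G_i$. The least vertex $v$ of this path lies in $Q[x]\cap Q[u]$ and has level at most $i$. Since operation 1 does not apply to $v$ and $i+1$, each such $v$ accounts for fewer than $D$ vertices $u$. So there are at most $cD$ such vertices $u$, and $cD\le R^{O(1)}$ by (F2). ∎

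From now on, let $\lambda$ be given by Lemma 11 with
$$R=\max\{2s(r+1),\,(2\kappa+1)r\}=O(r).$$
We use (L2) through the following consequence.

**(L3)** For no integer $w$ is there a configuration, with at most $R$ vertices in total, consisting of:

- a nonempty connected set $C$ whose levels are at most $w$; and
- $s$ pairwise disjoint paths, each starting in $C$ or at a neighbour of $C$, and ending at a level greater than $w+R$.

Indeed, such a configuration has at most $R-1$ vertices outside $C$, so it misses some level $i\in\{w+1,\dots,w+R\}$. Add to $C$ the part of each path before its first vertex of level greater than $i$. The resulting set violates (L2).

**Lemma 12.** For every $x\in V$, we have $|\beta(B(x))|=O(r\log^{s-1}(2r))$.

*Proof.* It suffices to verify the hypotheses of Lemma 5 with $L=R$, $q=s-1$ and $A=s(r+1)$. Let $w\ge\lambda(x)$.

(a) Suppose that $u_1,\dots,u_s\in B(x)$ satisfy $\alpha(u_j)>w+R$ and that the vertices $e_w(u_j)$ are distinct. Let $C$ be the union of the parts of the paths $P_{u_j}$ before $e_w(u_j)$. It contains $x$, is connected, and has levels at most $w$.

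Follow each $P_{u_j}$ from $e_w(u_j)$ to a vertex of level $\alpha(u_j)$. These $s$ subpaths are disjoint, because their first vertices are incomparable in the tree. At most $sr+1\le R$ vertices are used in total, contradicting (L3).

(b) Suppose that there are $s(r+1)$ vertices $u_j\in B(x)$ with $\alpha(u_j)\le w$ and with distinct values $\beta(u_j)>w+R$. Let $Q_j$ be a geodesic of length at most $r$ from $u_j$ to a vertex of level $\beta(u_j)$.

Suppose that $v\in Q_j$ is at distance $k$ from the last vertex of $Q_j$. Then $B(v,k)$ contains that vertex and is contained in $B(u_j)$. Hence $\beta(u_j)$ is the largest level in $B(v,k)$, and so $(v,k)$ determines $j$. Consequently, each vertex lies on at most $r+1$ of the paths $Q_j$.

Send $1/(r+1)$ units of flow along each $Q_j$. This is a flow of value $s$ from the set of the $u_j$ to the set $\{v:\lambda(v)>w+R\}$. It respects unit vertex capacities, and its cost is at most $sr$ when each edge costs 1. By the integrality of minimum-cost flows, there are $s$ vertex-disjoint paths between these two sets with total length at most $sr$.

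Let $C$ be the union of the paths $P_u$ over their $s$ starting vertices $u$. Then $C$ is connected and has levels at most $w$. At most $s(r+1)+sr+1\le R$ vertices are used in total, again contradicting (L3). ∎

### Proof of Theorem 1

Put $r=\lfloor p/2\rfloor$ and $U_i=\{u:\beta(u)=i\}$. If $u\in U_i$, then every path of length at most $r$ starting at $u$ lies in $G_i$.

Apply (F4) to each $G_i$ with $\rho=2r$. Call the nonempty intersections of $U_i$ with the resulting parts *groups*. As $i$ varies, the groups partition $V$.

Let $U\subseteq U_i$ be a group, and fix $u_0\in U$. Each ball $B(u)$ with $u\in U$ contains a vertex of level $i$. That vertex is within distance $2\kappa r+r\le R$ of $u_0$ in $G_i$. By (L1), these balls have a hitting set of size at most $R^{O(1)}$. Proposition 7 gives a hub map on $U$ of load $O(\log^2(2r))$. Combine these maps, over all groups, into a hub map $h$ on $V$.

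Fix $x\in V$. Any two vertices of $U_i\cap B(x)$ are at distance at most $2r$ in $G_i$. So $B(x)$ meets at most three groups within each $U_i$. By Lemma 12, it meets $O(r\log^{s-1}(2r))$ groups altogether.

Hence $h$ has load $O(r\log^{s+1}(2r))$. Lemmas 6 and 4 now give all three assertions. ∎

## 7. The lower bound

Let $p=2r+1$ with $r\ge4$. We consider graphs with two disjoint distinguished sets of vertices, called *terminals* and *ports*. A colouring of the terminals is *valid* if it uses colours from $\{1,\dots,r^2\}$ and gives different colours to terminals at distance $p$.

For an even integer $D$ with $0\le D\le r/2$, such a graph is an *$(N,D)$-gadget* if the following hold.

**(G1)** Every terminal is at distance at least $r-D$ from every port.

**(G2)** For every valid colouring, there are a port $o$ and at least $N$ colours, each of which appears on terminals at every one of the distances $r-D,\ r-D+2,\ \dots,\ r$ from $o$.

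Our basic gadget adapts the tree with adjacent siblings, and the random-path argument, of [2].

**Lemma 13.** Put $N_0=r/(12\log r)$. For every even $D$ with $0\le D\le r/2$, there is an outerplanar $(N_0,D)$-gadget.

*Proof.* Take a rooted tree of depth $r$ in which every vertex at depth $i<r$ has $n_i$ disjoint pairs of children. Join the two children in each pair by an edge. The ports are the tree vertices at depth $r$.

Let $J$ be the set of integers in $(3r/4,r]$. To each tree vertex $z$ at depth $i\in J$, attach a pendant path of length $i-D$. Its other end $u_z$ is a terminal. Every block of this graph is an edge or a triangle, so the graph is outerplanar. Condition (G1) holds because $(i-D)+(r-i)=r-D$.

A *branch* at a tree vertex consists of one pair of its children and everything below them, including pendant paths. Choose $n_{r-1},\dots,n_0$ successively so large that, in every colouring of the terminals with $r^2$ colours, each tree vertex of depth less than $r$ has two identically coloured branches.

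Fix a valid colouring. At each such vertex choose two identically coloured branches, and call them *primary* and *twin*. Following the primary pairs from the root gives a complete binary tree. Identify its vertices with binary strings. Give each string $z$ with length in $J$ the colour of $u_z$.

Suppose that $z,z'$ have lengths $i,j\in J$ and that their longest common prefix has length $\mu<\min(i,j)$. Then
$$\operatorname{dist}(u_z,u_{z'})=2(i+j-D-\mu)-1.$$
This equals $p$ when $\mu$ equals
$$\mu(i,j):=i+j-D-r-1.$$
Note that $0\le\mu(i,j)<\min(i,j)$ for all $i,j\in J$.

For a string $z$ of length $i\in J$, call $\mu\in\{0,\dots,i-1\}$ *empty for $z$* if no string of the same length and colour has a longest common prefix of length exactly $\mu$ with $z$. Let $f(z)$ be the number of values empty for $z$.

Consider the tree of prefixes of one colour class of strings of length $i$. Descend from its root, choosing uniformly among the available children at each step. This reaches a given string $z$ of the class with probability $2^{f(z)-i}$. Summing over the colour classes gives
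$$\sum_{z\in\{0,1\}^i}2^{f(z)-i}\le r^2.$$

Write $\xi_i$ for the prefix of length $i$ of a string $\xi$ of length $r$. By averaging, some $\xi$ satisfies $\sum_{i\in J}2^{f(\xi_i)}\le r^3$. For this $\xi$, we have $f(\xi_i)\le3\log r$ for every $i\in J$.

If $\xi_i$ and $\xi_j$ have the same colour, where possibly $i=j$, then $\mu(i,j)$ is empty for $\xi_i$. Indeed, a string $z'$ showing otherwise would have the colour of $\xi_j$ and would satisfy $\operatorname{dist}(u_{z'},u_{\xi_j})=p$.

For fixed $i$, the values $\mu(i,j)$ are distinct. So each colour occurs on at most $3\log r$ of the strings $\xi_j$ with $j\in J$. Since $|J|\ge r/4$, at least $N_0$ colours occur on these strings.

Take the port $o=\xi$. Each terminal $u_{\xi_i}$ is at distance $r-D$ from $o$. For $1\le k\le D/2$, its copy in the twin branch at $\xi_{i-k}$ has the same colour. The distance of this copy from $o$ is
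$$(r-i+k)+k+(i-D)=r-D+2k.$$
This proves (G2). ∎

The next construction follows the recursion of Grohe et al. [10], but with path lengths that change geometrically.

**Lemma 14.** Let $H$ be an $(N,2D+2)$-gadget and $H'$ an $(N',D)$-gadget. For each port $o$ of $H$, add a new copy $H'_o$ of $H'$. Join $o$ to each terminal of $H'_o$ by a new path of length $r+1$, and to each port of $H'_o$ by a new path of length $D+2$. Keep all terminals, and keep as ports only the ports of the copies. The result is an $(N+N',D)$-gadget.

*Proof.* Distances within $H$ are unchanged. The vertex $o$ is at distance exactly $D+2$ from each port of $H'_o$. It is at distance exactly $r+1$ from each terminal of $H'_o$, since a route entering through a port has length at least $(D+2)+(r-D)=r+2$.

A path through $o$ between two terminals of $H'_o$ therefore has length greater than $p$. A path through $o$ from a terminal of $H'_o$ to any port has length greater than $r$. So within each copy, terminal–terminal distances equal to $p$ and terminal–port distances at most $r$ are preserved. Also, (G1) holds for the terminals of the copies. It holds for the terminals of $H$ because $(r-2D-2)+(D+2)=r-D$.

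A valid colouring restricts to valid colourings of $H$ and of every copy. Apply (G2) in $H$ to obtain a port $o$ and a set $S$ of at least $N$ colours. Then apply (G2) in $H'_o$ to obtain a port $o'$ and a set $S'$ of at least $N'$ colours.

Each colour in $S$ appears on a terminal of $H$ at distance $r$ from $o$. That terminal is at distance $p$ from every terminal of $H'_o$. Hence $S\cap S'=\emptyset$.

Each colour in $S$ also appears in $H$ at the distances $r-2D-2,\ r-2D,\ \dots,\ r-D-2$ from $o$. It therefore appears at the distances $r-D,\ r-D+2,\ \dots,\ r$ from $o'$. Thus $o'$ and $S\cup S'$ satisfy (G2). ∎

### Proof of Theorem 3

Put $\ell=\lfloor\log r\rfloor-2$, and let $D_j=2^{\ell-j+1}-2$ for $0\le j\le\ell$. These numbers are even, lie in $[0,r/2]$, and satisfy $D_{j-1}=2D_j+2$.

Define $H_{k,j}$ for $k\ge0$ and $0\le j\le\ell$ as follows. If $k=0$ or $j=0$, take the gadget of Lemma 13 with $D=D_j$. Otherwise apply Lemma 14 to $H=H_{k,j-1}$ and $H'=H_{k-1,j}$. By Pascal's identity, $H_{k,j}$ is an $\bigl(N_0\binom{k+j}{k},D_j\bigr)$-gadget.

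Each piece attached in Lemma 14 is obtained from $H'$ by adding one vertex and subdividing edges. It is attached to $H$ at a single vertex. By induction:

- $H_{k,j}$ has treewidth at most $k+2$;
- $H_{1,j}$ is planar, since adding one vertex to an outerplanar graph gives a planar graph;
- $H_{k,j}$ has no $K_{k+2,k+2}$ minor when $k\ge1$.

Take $G=H_{t-2,\ell}$. If $\chi_p(G)\le r^2$, then an optimal colouring is valid on the terminals, and (G2) applies. Therefore
$$\chi_p(G)\ge\min\left\{r^2,\ \frac{r}{12\log r}\binom{t-2+\ell}{t-2}\right\}=\Omega_t(p\log^{t-3}p).\qquad∎$$

## 8. Open questions

For planar graphs and odd $p$, the maximum of $\chi_p$ now lies between $\Omega(p)$ and $O(p\log^4p)$. Is it $\Theta(p)$?

For even $p$, trees show that the linear dependence on $\Delta$ and the exponent of $p$ in Theorem 1 are each optimal [2]. Can the product $\Delta p$ be replaced by $\Delta+p$, up to logarithmic factors?
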